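\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Calabi's surface of genus three is not extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}

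\begin{abstract}
Calabi conjectured that the least area of a Riemannian surface of genus three with systole $1$ is $7\sqrt3/8\approx1.5155$, attained by a flat cone metric on Klein's quartic. We disprove this by constructing a nonpositively curved surface of genus three with systole $1$ and area $18\sqrt2-24\approx1.4558$. The local version of the conjecture is false as well: Calabi's metric has smooth deformations that decrease its area and do not decrease its systole. These come from a second variation formula, valid in every genus, in terms of the intersection matrices of the systoles.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{systolic area} of a closed Riemannian surface $X$ is the ratio $\sigma(X)=\area(X)/\sys(X)^2$, where $\sys(X)$ is the least length of a non-contractible loop. Non-contractible loops of that length are called systoles. The isosystolic problem asks for the infimum $\sigma_g$ of this ratio over orientable surfaces of genus $g$, and for the metrics that attain it. We allow finitely many cone points, which does not affect the infimum.

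The problem was solved for the torus by Loewner, and its analogues for the projective plane and the Klein bottle were solved by Pu \cite{Pu} and Bavard \cite{Bavard}. In higher genus, Gromov \cite{Gromov} showed that minimizers exist in a generalized sense, but none has been identified. See \cite{Katz} for an account of the subject.

Calabi \cite{Calabi} studied the equations that a minimizer should satisfy and found two piecewise flat candidates in genus three. The better one, which we call $K$, consists of $56$ equilateral triangles, seven around each vertex, and is conformally Klein's quartic. He conjectured that it is extremal, that is,
\begin{equation}\label{eq:calabi}
\sigma_3=\sigma(K)=\frac{7\sqrt3}{8}\approx1.5155 .
\end{equation}
In support of this, Sabourau \cite{Sabourau} proved that both candidates are critical for a class of deformations that he calls slow. To our knowledge, \eqref{eq:calabi} was the smallest value known in genus three, and whether $K$ is a local minimum was open.

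We answer both the global and the local question in the negative.

\begin{introthm}\label{thmA}
There is a closed orientable flat surface $Y$ of genus three, with $20$ cone points of angles greater than $2\pi$, such that
\[
\sigma(Y)=18\sqrt2-24\approx1.4558 .
\]
In particular, $K$ is not extremal, even among nonpositively curved surfaces.
\end{introthm}

Call a flat cone surface $(X,g_0)$ \emph{unstable} if $g_0$ belongs to a smooth family of metrics $g_\eps$, equal to $g_0$ near the cone points, such that
\[
\sys(g_\eps)\geq\sys(g_0)\quad\text{and}\quad\area(g_\eps)\leq\area(g_0)-\kappa\eps^2
\]
for some $\kappa>0$ and all small $\eps$. Let $F$ be the analogue of $K$ on Fermat's quartic, made of $32$ equilateral triangles, eight around each vertex.\footnote{We believe that $F$ is Calabi's other candidate, but we have not checked this against his description. Nothing below depends on it.}

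\begin{introthm}\label{thmB}
The surfaces $K$ and $F$ are unstable.
\end{introthm}

We do not determine $\sigma_3$, and we make no claim that $Y$ is extremal.

\subsection*{Why study flat candidates?}

Katz and Sabourau proved that the minimizers of $\sigma$ among nonpositively curved metrics are flat with finitely many cone points \cite{KSflat}. In genus two, they identified the minimizer as a union of six regular octagons \cite{KStwo}. The surface $Y$ is built from sectors of the same octagon. Conformally it is the curve $y^4=x^3+1$, whose hyperbolic metric was shown by Schmutz Schaller \cite{Schmutz} to have a larger systole than that of Klein's quartic.

\subsection*{Why study the local question?}

The systoles of $K$ cover it evenly in three directions. By Loewner's averaging argument, $K$ therefore minimizes $\sigma$ in its conformal class. Moreover, Klein's quartic is a local maximum of the systole among hyperbolic surfaces \cite{Schmutz}. Theorem \ref{thmB} shows that these two properties, together with criticality, do not imply local extremality among Riemannian metrics.

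\subsection*{Proof outline}

Our approach parallels the construction of local maxima of the hyperbolic systole by Fortier Bourque and Rafi \cite{FBR}. They glue copies of one symmetric block and find the systoles by pushing short loops into a graph with no short cycles. Our proof of Theorem \ref{thmA} has a similar structure.

They then deform the surface along its own systoles. By the formula of Wolpert and Kerckhoff \cite{Wolpert,Kerckhoff}, the effect on lengths is recorded by the matrix of cosines of intersection angles, and rigidity follows from the invertibility of this matrix. For Theorem \ref{thmB} we use the same matrix to detect a lack of rigidity. There are three steps:
\begin{enumerate}
\item show that the systoles fill finitely many flat annuli, called bands;
\item compute the effect of twisting and widening the bands on lengths and area, in terms of the cosine matrix $B$ and its unsigned version $A$;
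\item find a deformation that loses area and shortens no band.
\end{enumerate}
For $F$, a vector in the kernel of $B$ settles step (3). For $K$, we change the widths of the bands according to an eigenvector of $A$ and restore their lengths by curving the metric. The cost of the second operation is the norm of a harmonic form. We estimate it using $B$ and the modulus of an elliptic curve.

The description of a metric by three closed $1$-forms of norm one is due to Calabi \cite{Calabi}. The view of area as a quadratic form on deformations of a flat structure goes back to Veech \cite{Veech} and Thurston \cite{Thurston}.

\subsection*{Organization}

Section \ref{sec:construction} proves Theorem \ref{thmA}. Sections \ref{sec:bands} and \ref{sec:variation} contain steps (1) and (2), and the latter ends with the instability of $F$. The surface $K$ is treated in Section \ref{sec:klein}.

\section{The construction}\label{sec:construction}

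\subsection{Geodesics}

We use two standard facts about closed orientable flat surfaces with cone angles greater than $2\pi$ \cite[Part II]{BH}. A closed local geodesic is non-contractible and is shortest in its free homotopy class. Two freely homotopic closed geodesics either coincide or bound an immersed flat cylinder with no cone point in its interior.

\subsection{The block}

Take the isosceles triangle with apex angle $\pi/4$ and height $1$, which is one eighth of a regular octagon. Its base has length $2(\sqrt2-1)$ and its area is $\sqrt2-1$. A \emph{block} is a disk $D$ made of twelve such triangles around a common apex. It lies in the Euclidean cone of angle $3\pi$ and has twelve sides, meeting at angles $3\pi/4$. The \emph{size} of an arc of $\partial D$ is its length divided by the length of a side.

\begin{lem}\label{lem:chord}
Let $p,q\in\partial D$ and let $s$ be the size of the shorter boundary arc between them. Every path from $p$ to $q$ in $D$ has length at least $\min(s,4)/2$.
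\end{lem}

\begin{proof}
An arc of size $4$ subtends the angle $\pi$ at the apex. If $s\geq4$, the shortest path from $p$ to $q$ in the cone thus goes through the apex, and its length is at least $2$.

If $s<4$, the distance in the cone is the Euclidean distance after the arc is laid along the boundary of a regular octagon. Parametrize that boundary by size so that the midpoint $t_0$ of the arc lies on the side $[-1/2,1/2]$. Let $f(t)$ be the cosine of the angle between this side and the tangent at $t$. It equals $1$ for $|t|<1/2$, equals $\sqrt2/2$ for $1/2<|t|<3/2$, and vanishes for $3/2<|t|<5/2$. Since $f$ does not increase as $t$ moves away from $t_0$, its mean over the arc is at least its mean over $[t_0-2,t_0+2]$, which is $(1+\sqrt2)/4$. Projecting onto the chosen side gives
\[
d(p,q)\geq 2(\sqrt2-1)\,s\cdot\frac{1+\sqrt2}{4}=\frac s2.\qedhere
\]
\end{proof}

\subsection{Gluing blocks along a graph}

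Let $Y$ be the $\Z/4$-cover of the boundary of a tetrahedron, branched over the centers of the four faces, in which every positively oriented face boundary has monodromy $1$. Its Euler characteristic is $4\cdot2-4\cdot3=-4$, so its genus is three. The preimage of each closed face is an embedded disk with twelve sides, to which we give the metric of a block. Then $Y$ has four cone points of angle $3\pi$ and sixteen of angle $9\pi/4$, and
\begin{equation}\label{eq:areaY}
\area(Y)=48(\sqrt2-1).
\end{equation}

The sides of the blocks form a graph $\Lambda$ that covers the edge graph of the tetrahedron. We measure paths in $\Lambda$ by size.

\begin{lem}\label{lem:cycles}
There exist cyclically reduced closed paths in $\Lambda$ of positive size less than $8$. Each is homotopic to a closed geodesic of length $4\cos(\pi/8)$.
\end{lem}

\begin{proof}
These paths are the lifts of the cyclically reduced closed paths in the tetrahedron that have at most seven edges and monodromy $0$. The monodromy of a closed path has the parity of its number of edges, since this holds for face boundaries. A cyclically reduced path with four edges bounds two faces and has monodromy $2$. This leaves paths with six edges.

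Such a path visits some vertex twice, necessarily three steps apart, so it is a concatenation of two face boundaries. Its monodromy vanishes exactly when their orientations are opposite. The two faces are then distinct, and both boundaries run along the common edge in the same direction. Conversely, any two faces give such a path.

Cut a lift at its two points above the midpoint of the common edge. We get two arcs of size $3$ in the boundaries of two different blocks. Replace each by its chord. The chords have length $2\sin(3\pi/8)=2\cos(\pi/8)$. At each endpoint, the incoming and outgoing chords lie on opposite sides of the edge, and both make the angle $3\pi/8$ with its direction of travel. They therefore form a closed geodesic.
\end{proof}

\subsection{Systoles}

The following statement contains Theorem \ref{thmA}.

\begin{thm}
We have $\sys(Y)=4\cos(\pi/8)$, and hence $\sigma(Y)=18\sqrt2-24$.
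\end{thm}

\begin{proof}
By Lemma \ref{lem:cycles}, it suffices to show that a non-contractible loop $\gamma$ of length less than $4$ is homotopic to a closed path in $\Lambda$ of size less than $8$. We may assume that $\gamma$ is piecewise linear and in general position. Then $\Lambda$ cuts it into finitely many arcs $\gamma_i$, each inside a block. Push $\gamma_i$ to the shorter boundary arc with the same endpoints, of size $s_i$. If every $s_i\leq4$, then $\sum s_i<8$ by Lemma \ref{lem:chord} and we are done.

Suppose that $s_1>4$, and let $D$ be the block containing $\gamma_1$. Then $\gamma_1$ has length at least $2$ and the rest of $\gamma$ has length less than $2$. By Lemma \ref{lem:chord}, the rest is homotopic with fixed endpoints to a reduced path in $\Lambda$ of size less than $4$.

As in the tetrahedron, every edge of $\Lambda$ outside $\partial D$ has exactly one endpoint on $\partial D$. Each excursion of our path away from $\partial D$ thus has size $2$, so there is at most one. There is exactly one because $\gamma$ is not contractible. Hence $\gamma$ is homotopic to this excursion followed by an arc of $\partial D$ of integer size $k\leq6$. The ends of the excursion project to distinct vertices of the tetrahedron, so $3$ does not divide $k$. Therefore $k+2<8$.

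The value of $\sigma(Y)$ follows from \eqref{eq:areaY} and $16\cos^2(\pi/8)=8+4\sqrt2$.
\end{proof}

\section{The systoles of $K$ and $F$ lie in bands}\label{sec:bands}

\subsection{Bands}

Let $X$ be a closed oriented simplicial surface made of equilateral triangles of side $1$, with all vertices of degree at least $7$. The lines parallel to one side of a triangle continue through a cyclic strip of triangles of width $\sqrt3/2$, which we call a \emph{band}. Its midline is its \emph{core}. Three bands pass through each triangle. Two cores cross at the midpoint of each edge, and their bands share the two triangles adjacent to that edge.

We say that $X$ is \emph{banded} if every band is an embedded closed annulus of length $\sys(X)$ and every systole lies in a band.

\begin{lem}\label{lem:banded}
Let $L\in\{3,4\}$. Suppose that every band is an embedded closed annulus of length $L$, and that every non-contractible cycle with at most $L$ edges is a boundary component of a band. Then $X$ is banded.
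\end{lem}

\begin{proof}
Let $\gamma$ be a systole, so that its length is at most $L$. If it misses the vertices, slide it sideways until it meets one. It is then a concatenation of segments that develop to primitive vectors of length at most $4$ in the triangular lattice. Up to symmetry these vectors are $k+e^{i\pi/3}$ with $0\leq k\leq3$. Such a segment is an edge or a diagonal of a $k\times1$ parallelogram of triangles, so it is homotopic to a path with $k+1$ edges. Its length $\sqrt{k^2+k+1}$ is at least $(k+1)\sqrt3/2$.

Thus $\gamma$ is homotopic to a closed path with at most $2L/\sqrt3<L+1$ edges, and hence to the core of a band. The flat cylinder between the original $\gamma$ and this core stays in the band, since both boundary components of the band contain cone points.
\end{proof}

\subsection{The Fermat surface}\label{sub:fermat}

The vertices of $F$ are the pairs $(i,a)\in\{1,2,3\}\times\Z/4$. For each $x\in(\Z/4)^3$ with coordinate sum $0$ or $1$, there is a triangle with vertices $(1,x_1)$, $(2,x_2)$, $(3,x_3)$. Write $\delta_1,\delta_2,\delta_3$ for the standard basis. The $16$ bands are indexed by the vectors $z$ with sum $-1$, and the band $z$ passes through the triangles
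\[
z+\delta_1,\quad z+\delta_1+\delta_2,\quad z+\delta_2,\quad z+\delta_2+\delta_3,\quad z+\delta_3,\quad z+\delta_3+\delta_1 .
\]
The bands that it crosses are, in order,
\begin{equation}\label{eq:crossF}
z+\delta_1-\delta_3,\ \ z+\delta_2-\delta_3,\ \ z+\delta_2-\delta_1,\ \ z+\delta_3-\delta_1,\ \ z+\delta_3-\delta_2,\ \ z+\delta_1-\delta_2 .
\end{equation}

\begin{lem}
The surface $F$ is banded, with systole $3$.
\end{lem}

\begin{proof}
The $3$-cycles of $F$ correspond to the elements of $(\Z/4)^3$. Those with sum $0$ or $1$ bound triangles. The band $z$ is bounded by the disjoint cycles $z$ and $z+(1,1,1)$, which accounts for the sums $-1$ and $2$. Apply Lemma \ref{lem:banded}.
\end{proof}

\subsection{The Klein surface}\label{sub:klein}

We use the classical model of $K$ as the Farey tessellation modulo $7$ \cite{Klein,Elkies}. The vertices are the non-zero vectors of $\FF_7^2$ up to sign, and the triangles are the sets $\{u,v,u+v\}$ with $\det(u,v)=\pm1$. There are $24$ vertices, $84$ edges and $56$ triangles. The matrices of determinant $\pm1$, modulo sign, form the full automorphism group $G^\pm\cong\PGL(2,7)$. The orientation-preserving subgroup is $G=\PSL(2,7)$, which acts simply transitively on oriented edges.

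A band consists of triangles $\{x_k,x_{k+1},x_{k+2}\}$ with $x_{k+2}=x_k+x_{k+1}$. In the basis $(x_0,x_1)$, the shift $x_k\mapsto x_{k+1}$ has matrix $\Phi$, where
\begin{equation}\label{eq:fib}
\Phi=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad
\Phi^4=\begin{pmatrix}2&3\\3&5\end{pmatrix},\qquad \Phi^8=-I .
\end{equation}
The vertices $x_0,\dots,x_7$ are distinct, since $7$ divides none of the Fibonacci numbers $1,1,2,3,5,8,13$. So each band is an embedded annulus of eight triangles, and there are $21$ bands.

\begin{lem}
The surface $K$ is banded, with systole $4$.
\end{lem}

\begin{proof}
Two non-proportional vertices $v,v'$ have exactly two common neighbors, given by $\det(x,v)=1$ and $\det(x,v')=\pm1$. In particular every $3$-cycle bounds a triangle. Consider a $4$-cycle $(v,u,v',u')$, and write $v'=v+ku$ with $k\in\{\pm1,\pm2,\pm3\}$. If $k=\pm1$, then $v$ and $v'$ are adjacent. If $k=\pm2$, then $u'=v\pm u$ is adjacent to $u$. In both cases the cycle bounds two triangles. If $k=\pm3$, then the path $(v,u,v')$ runs along the boundary of a band, whose fourth vertex must be $u'$. Apply Lemma \ref{lem:banded}.
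\end{proof}

\section{The intersection matrices control the area}\label{sec:variation}

Throughout this section, $X$ is a banded surface of any genus and $L=\sys(X)$.

\subsection{Frames and periods}

Away from the vertices, the six unit vectors parallel to the sides of the triangles split into two opposite triples $\{e_1,e_2,e_3\}$ with sum zero. We call these \emph{frames}. They define a double cover $\widehat X\to X$ of closed Riemann surfaces, branched over the vertices of odd degree. An \emph{odd form} is a smooth real $1$-form on $\widehat X$ whose sign is reversed by the deck involution. Products of two odd forms descend to $X$, and we always integrate them over $X$. This applies in particular to the $L^2$ norm.

A \emph{strain} is a field $\xi$ of endomorphisms of the tangent plane that vanishes near the vertices and is locally the derivative of a smooth vector field in flat coordinates.

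Orient a band $\alpha$ by a parallel unit vector field $e$, and use the frame containing $e$ along it. The \emph{periods} of a strain $\xi$ and of a closed odd form $\omega$ are the integrals over the core
\[
\per_\alpha(\xi)=\int\langle e,\xi(e)\rangle\,ds\quad\text{and}\quad\per_\alpha(\omega)=\int\omega(e)\,ds .
\]
Neither depends on the orientation. We write $\per$ for the vector of periods over all bands.

\subsection{The second variation}

\begin{prop}\label{prop:test}
Let $\xi$ be a strain and $\omega$ a closed odd form such that
\[
\per(\xi)+\per(\omega)=0\quad\text{and}\quad Q:=\int_X\det\xi+3\|\omega\|^2<0 .
\]
Then $X$ is unstable.
\end{prop}

\begin{proof}
We first arrange that $\omega$ vanishes near the vertices. Near a point above a vertex, write $\omega=df$ with $f$ vanishing at that point. Multiply $f$ by a cutoff at scale $r$ in a holomorphic coordinate, compatibly with the deck involution. This preserves the periods and changes $\omega$ by $O(r)$ in $L^2$, so $Q$ stays negative.

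For each frame, consider the three closed $1$-forms
\[
\theta_i=\langle e_i,\cdot\,\rangle+\eps\varphi_i,\qquad\text{where}\quad\varphi_i=\langle e_i,\xi(\cdot)\rangle+\omega .
\]
The tensors $e_i\otimes e_i$ form a basis of the symmetric tensors. For small $\eps$ there is thus a unique metric $g_\eps$ in which all three $\theta_i$ have norm $1$. The opposite frame gives the forms $-\theta_i$, so $g_\eps$ is defined on $X$. It is smooth in $\eps$ and equals $g_0$ near the vertices.

\smallskip\noindent\emph{Area.} Order the frame counter-clockwise and let $D_1,D_2,D_3$ be the densities of $\theta_2\wedge\theta_3$, $\theta_3\wedge\theta_1$, $\theta_1\wedge\theta_2$ with respect to $g_0$. Each is the area density $a$ of $g_\eps$ times the sine of the angle between the two forms. The supplements of these angles sum to $\pi$. By the law of sines, $a$ is the circumdiameter of the triangle with sides $D_i$.

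Suppose first that $\xi=0$ at the point considered. Then $D_i=\frac{\sqrt3}2(1+d_i)$, where $d_3=\frac{2\eps}{\sqrt3}\det(e_1-e_2,\omega)$ and cyclically. Hence $\sum d_i=0$ and $\sum d_i^2=6\eps^2|\omega|^2$. Heron's formula gives
\[
a=\frac{\prod(1+d_i)}{\sqrt{\prod(1-2d_i)}}=1+\frac12\sum d_i^2+O(\eps^3)=1+3\eps^2|\omega|^2+O(\eps^3).
\]
In general $\theta_i=(\langle e_i,\cdot\,\rangle+\eps\,\omega\circ M^{-1})\circ M$ with $M=I+\eps\xi$, so
\[
a=\det M\cdot\big(1+3\eps^2|\omega|^2+O(\eps^3)\big)=1+\eps\tr\xi+\eps^2(\det\xi+3|\omega|^2)+O(\eps^3)
\]
uniformly on $X$. Since $\sum e_i=0$, we have $\tr\xi=\frac23\sum\varphi_i(e_i)$. The integral of this function is a sum of integrals over the bands. Each of those vanishes, because the closed form $\varphi_i$ has integral zero over every loop parallel to the core. Therefore
\[
\area(g_\eps)=\area(g_0)+Q\eps^2+O(\eps^3).
\]

\smallskip\noindent\emph{Systole.} Fix a small $\delta>0$ and let $U_\alpha$ be the open $\delta$-neighborhood of the band $\alpha$ for $g_0$. This annulus is the union of the band, a rectangle of width $\delta$ along each boundary edge, and a circular sector at each vertex. Take $\delta$ small enough that $\xi$ and $\omega$ vanish near the sectors.

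The direction $e$ of the band extends as a parallel field to the rectangles. Define $\theta$ to be the corresponding form $\theta_i$ on the band and the rectangles, and $0$ on the sectors. The straight sides of the sectors are perpendicular to $e$. Thus $\theta$ is locally the differential of a function that is $1$-Lipschitz for $g_\eps$. Its integral over the core is $L$, so every non-contractible loop in $U_\alpha$ has $g_\eps$-length at least $L$.

Suppose that $\eps_k\to0$ and that $\gamma_k$ is a non-contractible loop of $g_{\eps_k}$-length less than $L$. By Arzel\`a--Ascoli, a subsequence converges uniformly to a systole of $g_0$, which lies in some band $\alpha$. Then $\gamma_k\subset U_\alpha$ for some large $k$, a contradiction.
\end{proof}

\subsection{Twisting and grafting}

Define two matrices indexed by the bands:
\[
A_{\alpha\alpha'}=\sum_p1\quad\text{and}\quad B_{\alpha\alpha'}=\sum_p2\cos\angle_p(\alpha,\alpha').
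\]
The sums are over the crossings of the two cores, and $\angle_p\in\{\pi/3,2\pi/3\}$ is measured counter-clockwise from $\alpha$ to $\alpha'$. The terms $2\cos\angle_p=\pm1$ alternate along each band.

Orient $\alpha$ by $e$, let $n$ be $e$ rotated by $\pi/2$, and let $y$ be the signed distance from the core in the direction $n$. Fix a smooth even function $\rho$ with compact support in $(-\sqrt3/4,\sqrt3/4)$ and integral $1$. Let $\beta_\alpha$ be the closed odd form supported in the band that equals $\rho(y)\,dy$ in the frame containing $e$. Every closed odd form satisfies
\begin{equation}\label{eq:dual}
\per_\alpha(\omega)=\int_X\omega\wedge\beta_\alpha .
\end{equation}
For a real vector $c$ indexed by the bands, put
\[
\beta_c=\sum_\alpha c_\alpha\beta_\alpha,\qquad \tw_c=-\sum_\alpha c_\alpha\,e\otimes\beta_\alpha,\qquad \gr_c=\sum_\alpha c_\alpha\,n\otimes\beta_\alpha .
\]
The last two are strains, independent of the orientations. They twist and widen the band $\alpha$, respectively, by the amount $c_\alpha$.

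\begin{lem}\label{lem:cosine}
We have $\per(\beta_c)=Bc$, $\per(\tw_c)=\frac12Bc$ and $\per(\gr_c)=\frac{\sqrt3}2Ac$. Moreover,
\[
\int_X\det\tw_c=\int_X\det\gr_c=\frac{\sqrt3}{4}\langle Ac,c\rangle .
\]
\end{lem}

\begin{proof}
At a crossing of $\alpha$ and $\alpha'$, choose their directions $e,e'$ in the same frame and let $b=2\cos\angle_p(\alpha,\alpha')$. Then
\[
\langle e,e'\rangle=-\tfrac12,\qquad\langle e,n'\rangle=\tfrac{\sqrt3}2b,\qquad\det(e,e')=\det(n,n')=-\tfrac{\sqrt3}2b .
\]
The integral of $\beta_{\alpha'}$ along $\alpha$ through this crossing is $b$, which gives the three formulas for periods. The integral of $\beta_\alpha\wedge\beta_{\alpha'}$ over the two shared triangles is $-b$. The determinant of $\sum v_i\otimes\beta_i$ is the density of $\sum_{i<j}\det(v_i,v_j)\,\beta_i\wedge\beta_j$, so the crossing contributes $\frac{\sqrt3}2c_\alpha c_{\alpha'}$ to each of the two integrals.
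\end{proof}

This is enough for one half of Theorem \ref{thmB}.

\begin{thm}
A banded surface is unstable if some vector $c$ satisfies $Bc=0$ and $\langle Ac,c\rangle<0$. In particular, $F$ is unstable.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:test} with $\xi=\tw_c$ and $\omega=0$. For $F$, take $c_z=(-1)^{z_1}$. On the six bands in \eqref{eq:crossF}, its values are $c_z$ times $-1,1,-1,-1,1,-1$. These numbers have alternating sum $0$ and sum $-2$, so $Bc=0$ and $Ac=-2c$.
\end{proof}

\section{The Klein surface is unstable}\label{sec:klein}

Now let $X=K$. Let $\eta_c$ be the harmonic form on $\widehat K$ cohomologous to $\beta_c$. It is odd. Define a symmetric matrix $H$ by $\langle Hc,c\rangle=\|\eta_c\|^2$. By \eqref{eq:dual} and Lemma \ref{lem:cosine},
\begin{equation}\label{eq:hodge}
\per(*\eta_c)=-Hc\quad\text{and}\quad\int_K\eta_c\wedge\eta_{c'}=\langle Bc,c'\rangle ,
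\end{equation}
where $*$ is the Hodge star. A large eigenvalue of $H$ therefore means that periods can be corrected at little cost in area.

\subsection{The eigenspaces}

We recall some standard facts; see \cite{Elkies,BCN}. The group $G\cong\GL(3,2)$ has $21$ involutions, all conjugate. They correspond to the flags of the Fano plane, and two of them commute exactly when their flags share a point or a line. The resulting graph is the line graph of the Heawood graph, and $G^\pm$ acts distance-transitively on it. Its adjacency matrix $C$ has eigenvalues $4$, $1+\sqrt2$, $1-\sqrt2$, $-2$ with multiplicities $1$, $6$, $6$, $8$. The last eigenspace consists of the vectors that sum to zero over the three flags at any point or line. The matrix of pairs at distance two is $C^2-C-4I$.

Assign to each band the involution $\Phi^4$ that translates it by half its length. This is an equivariant bijection, which we use to identify bands with flags. Let $V_\pm$ be the eigenspace of $C$ for $1\pm\sqrt2$.

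The matrices $A$, $H$ and $B^{\mathsf T}B$ are $G^\pm$-invariant, since reversing orientation changes the signs of all the $\beta_\alpha$ and of $B$. By distance-transitivity they are polynomials in $C$. Let $A_\pm$ and $H_\pm$ be the scalars by which $A$ and $H$ act on $V_\pm$.

\begin{lem}\label{lem:eigen}
The entries of $A$ are $0$ or $1$, and $A_\pm=-2\pm\sqrt2$. The matrix $H$ vanishes on constant vectors, and $H_-\leq(10+\sqrt2)/\sqrt3$.
\end{lem}

\begin{proof}
The two bands that cross the edge $\{x_0,x_1\}$ are exchanged by $\operatorname{diag}(1,-1)$. By \eqref{eq:fib}, the product of their involutions has trace $4-9-9+25\equiv4$. Its square has trace $4^2-2\equiv0$, so the product has order four in $G$. The two involutions thus generate a dihedral group of order eight, and they are at distance two. By distance-transitivity, $A$ is a multiple of $C^2-C-4I$. Both have row sums $8$, so they are equal.

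We have $\|\eta_c\|\leq\|\beta_c\|$ for every choice of $\rho$. Letting $\rho$ tend to the constant $2/\sqrt3$ in $L^2$ gives
\[
\langle Hc,c\rangle\leq\frac1{\sqrt3}\sum_{T}\big(c_1^2+c_2^2+c_3^2-c_1c_2-c_2c_3-c_3c_1\big)=\frac{\langle(8I-A)c,c\rangle}{\sqrt3},
\]
where $c_1,c_2,c_3$ are the values of $c$ on the bands through the triangle $T$. Both claims about $H$ follow.
\end{proof}

\subsection{The elliptic curve}

Let $S\subset G$ be the stabilizer of a point of the Fano plane. It has order $24$ and acts on $\widehat K$ through its action on frames. Set $E=\widehat K/S$. The polynomial of degree seven in the next proof goes back to Klein \cite{Klein}.

\begin{lem}\label{lem:j}
The quotient $E$ is an elliptic curve with $j$-invariant $-3592\pm744\sqrt{-7}$.
\end{lem}

\begin{proof}
The map $J\colon K/S\to K/G$ has degree seven. Its target is a sphere, and it is branched over the images of the vertices, the centers of triangles, and the midpoints of edges. The ramification there is given by the cycle types of elements of order $7$, $3$ and $2$ on the points of the Fano plane, which are $(7)$, $(3,3,1)$ and $(2,2,1,1,1)$. Hence $K/S$ is a sphere, and in suitable coordinates
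\[
J(z)=z(z^2+pz+q)^3,\qquad J'(z)=(z^2+pz+q)^2(7z^2+4pz+q).
\]
The last factor has two distinct roots, at which $J$ takes the same value $J_1\neq0$.

The half-turn about the midpoint of an edge exchanges the two frames there, while a rotation of order three preserves each frame. So the double cover $E\to K/S$ is branched exactly at the image of the vertices and at the images of the midpoints fixed by a half-turn in $S$. These are $\infty$ and the three simple roots of $J-J_1$.

If $p=0$ then $J$ is odd, which forces $J_1=0$. We may therefore rescale so that the two critical points over $J_1$ are $1\pm u$, with $u\neq0$. Then $p=-7/2$ and $q=7m$, where $m=1-u^2$, and
\[
J(1\pm u)=\tfrac{27}{8}(1\pm u)^4(3\mp4u)^3 .
\]
Equality of these values reduces to $16u^4-21u^2+7=0$, so $m=(11-s)/32$ with $s^2=-7$. Division gives
\[
\frac{J(z)-J_1}{(z^2-2z+m)^2}=z^3-\tfrac{13}2z^2+\big(\tfrac{27}4+19m\big)z+\tfrac{81}8-54m .
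\]
After the substitution $z=x+(11+s)/4$, the curve $E$ is
\[
y^2=x^3+a_2x^2+a_4x,\qquad a_2=\frac{7+3s}{4},\quad a_4=\frac{-35+9s}{32}.
\]
With $r=a_2^2/a_4=(7-3s)/2$, we get $j=256(r-3)^3/(r-4)=-3592-744s$.
\end{proof}

Write $E=\C/(\Z+\tau\Z)$ with $\tau$ in the standard fundamental domain, so that $1$ is a shortest non-zero vector of the lattice.

\begin{lem}\label{lem:tau}
We have $\operatorname{Im}\tau<1.35$.
\end{lem}

\begin{proof}
Recall that $j=w^{-1}+744+\sum_{k\geq1}j_kw^k$, where $w=e^{2\pi i\tau}$ and all $j_k>0$. Since $j(i)=1728$, we have $\sum j_ke^{-2\pi k}=984-e^{2\pi}<449$. If $\operatorname{Im}\tau\geq1.35$, then
\[
|j-744|\geq e^{2.7\pi}-449\,e^{-0.7\pi}>4828-50=4778 .
\]
But Lemma \ref{lem:j} gives $|j-744|^2=4336^2+7\cdot744^2=22\,675\,648<4762^2$.
\end{proof}

\subsection{Norm estimates}

Let $c$ be the indicator vector of the three flags at the point fixed by $S$. It is orthogonal to the $(-2)$-eigenspace of $C$, and its constant part has squared norm $3/7$. From $|c|^2=3$ and $\langle Cc,c\rangle=6$, we find that its components $c_\pm\in V_\pm$ satisfy
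\begin{equation}\label{eq:components}
|c_\pm|^2=\tfrac37(3\pm\sqrt2).
\end{equation}

\begin{lem}\label{lem:product}
We have $H_+H_-\leq14$.
\end{lem}

\begin{proof}
The unit vectors $u_\pm=c_\pm/|c_\pm|$ are $S$-invariant, so the forms $\eta_{u_\pm}$ are pulled back from harmonic forms on $E$. Those form a plane on which $*$ is a quarter turn. Since $\langle Hu_+,u_-\rangle=0$, the two forms are orthogonal, and \eqref{eq:hodge} gives $H_+H_-=\langle Bu_+,u_-\rangle^2$.

As $B$ is antisymmetric, this number is at most $|Bu_+|^2$ and at most $|Bu_-|^2$. These are the eigenvalues of $B^{\mathsf T}B$ on the six-dimensional spaces $V_+$ and $V_-$. Each row of $B$ has eight entries $\pm1$ and no other non-zero entry. Hence $12\,H_+H_-\leq\tr B^{\mathsf T}B=168$.
\end{proof}

\begin{lem}\label{lem:sum}
We have $\langle Hc,c\rangle\geq12/\operatorname{Im}\tau$.
\end{lem}

\begin{proof}
The three bands in the support of $c$ are at distance one from each other, so they do not cross and their interiors are disjoint. The group $S$ permutes them transitively. The stabilizer of one of them has order $8$, both in $S$ and in $G$. It consists of four translations and the four half-turns about midpoints of edges on the core.

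The image of these open bands in $K/S$ is therefore an embedded disk containing exactly two branch points of $E\to K/S$. Its preimage in $E$ is an essential annulus. The form $\beta_c$ descends to a closed form supported in this annulus, with integral $1$ across it. This form is Poincar\'e dual to a non-zero vector $v\in\Z+\tau\Z$, so its harmonic representative has squared norm $|v|^2/\operatorname{Im}\tau\geq1/\operatorname{Im}\tau$ on $E$. Pulling back to $\widehat K$ multiplies this by $24$, and integrating over $K$ instead divides it by $2$.
\end{proof}

\begin{prop}\label{prop:H}
We have $H_+>3\sqrt3\,(2-\sqrt2)$.
\end{prop}

\begin{proof}
Put $h_\pm=(3\pm\sqrt2)H_\pm$. Lemma \ref{lem:product} gives $h_+h_-\leq98$, and Lemma \ref{lem:eigen} gives $h_-<11$. If the proposition is false, then $h_+\leq3\sqrt3\,(4-\sqrt2)<13.44$. Expanding $(13.44-h_+)(13.44-h_-)>0$ and using \eqref{eq:components} yields
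\[
\langle Hc,c\rangle=\frac37(h_++h_-)<\frac37\Big(13.44+\frac{98}{13.44}\Big)=8.885 .
\]
However, Lemmas \ref{lem:tau} and \ref{lem:sum} give $\langle Hc,c\rangle>12/1.35>8.888$.
\end{proof}

\subsection{The deformation}

The remaining half of Theorem \ref{thmB} now follows.

\begin{thm}
The surface $K$ is unstable.
\end{thm}

\begin{proof}
Let $u\in V_+$ be a unit vector, and set
\[
\xi=\gr_u\quad\text{and}\quad\omega=\frac{\sqrt3\,A_+}{2H_+}\,{*\eta_u}.
\]
By Lemma \ref{lem:cosine} and \eqref{eq:hodge}, we have $\per(\xi)=\frac{\sqrt3}2A_+u=-\per(\omega)$. Furthermore,
\[
\int_K\det\xi+3\|\omega\|^2=\frac{\sqrt3}4A_++\frac{9A_+^2}{4H_+}=-\frac{\sqrt3\,(2-\sqrt2)}{4}\left(1-\frac{3\sqrt3\,(2-\sqrt2)}{H_+}\right).
\]
This is negative by Proposition \ref{prop:H}, so Proposition \ref{prop:test} applies.
\end{proof}

\begin{remark}
The first variation of area vanishes along these deformations, and the gain that we obtain is of second order. This is consistent with the criticality proved in \cite{Sabourau}.
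\end{remark}

\end{document}
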